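\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Qbar}{\bar{\mathbf{Q}}}
\newcommand{\zhat}{\hat{\mathbf{Z}}}
\newcommand{\zpos}{\mathbf{N}'}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}

\begin{document}

\title{Integral models of $\Lambda$-rings without class field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borger and de Smit determined which finite \'etale $\Lambda$-rings over $\bQ$
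have an integral model, using the theorems of Chebotarev and Kronecker--Weber.
We give a short proof that uses neither. It consists in counting the Schur
operations that do not vanish on a given element. The same argument
identifies the maximal integral model, and the Kronecker--Weber theorem
becomes a corollary.
\end{abstract}

\maketitle

\section*{Introduction}

The $\Lambda$-rings of Grothendieck~\cite{Grothendieck} can be described in two
ways. One is by operations modelled on exterior and symmetric powers. The
other, valid for torsion-free rings by a theorem of
Wilkerson~\cite{Wilkerson}, is by Frobenius lifts. All our rings are
commutative and torsion free, and we take the second description as the
definition. Thus a $\Lambda$-ring is a ring $A$ with pairwise commuting
endomorphisms $\psi_p$, indexed by the primes, such that
$\psi_p(x)\equiv x^p \bmod pA$ for all $x\in A$. We define $\psi_n$ for all
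$n\geq 1$ by multiplicativity. The basic example is
$\bZ[\mu_r]=\bZ[z]/(z^r-1)$, with $\psi_n(z)=z^n$.

Let $K$ be a $\Lambda$-ring which is finite \'etale over $\bQ$. A
\emph{$\Lambda$-order} in $K$ is a subring that is finitely generated as an
abelian group and is a $\Lambda$-ring under the restrictions of the $\psi_p$.
It is an \emph{integral $\Lambda$-model} if it also spans $K$ over $\bQ$.
Borger and de Smit~\cite{BdS} found out when such a model exists, and the
purpose of this paper is to give a simpler proof of their criterion.

To state it, let $\Qbar$ be the algebraic closure of $\bQ$ in $\bC$, with Galois
group $G_\bQ$, and let $\zpos$ be the multiplicative monoid of positive
integers. Then $G_\bQ\times\zpos$ acts on the finite set $S=\Hom(K,\Qbar)$ by
$(g,n)s=g\circ s\circ\psi_n$. Write $R^\circ$ for the multiplicative monoid of
a ring $R$, and $\chi\colon G_\bQ\to\zhat^*$ for the cyclotomic character.

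\begin{thm}[Borger--de Smit]
\label{thm-A}
An integral $\Lambda$-model of $K$ exists if and only if the action on $S$ is
a composition
\[
G_\bQ\times\zpos \longrightarrow \zhat^\circ \longrightarrow \Map(S,S),
\]
where the first map is $(g,n)\mapsto\chi(g)n$ and the second is a continuous
monoid map.
\end{thm}

The second map is unique, since $\zpos$ is dense in $\zhat$.

The substance of the theorem is the necessity of the condition. The proof
in~\cite{BdS} shows with Chebotarev's theorem that the Galois action is
abelian, applies the Kronecker--Weber theorem to each of the subrings
$\psi_d(K)$, and combines the results by a criterion for actions of
$\zhat^\circ$. The later proof in~\cite{BdS2,BdS3}, which works over any number
field, also relies on Chebotarev's theorem and class field theory.

We return instead to symmetric powers. For $x$ in a $\Lambda$-order and
$s\in S$, the series
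\[
f(t)=\exp\Big(\sum_{n\geq 1}s(\psi_n x)\frac{t^n}{n}\Big)
\]
has algebraic integers as coefficients, and the numbers $s(\psi_nx)$ lie in a
finite set. Cauchy's identity then allows only polynomially many non-zero
Schur determinants of $f$ in an $n\times n$ box, whereas a non-zero Hankel
determinant of order $n$ would produce $2^n$ of them. So $f$ is rational, and
it follows at once that $s(\psi_nx)=\sum m_i\alpha_i^n$ with integers $m_i$ and
roots of unity $\alpha_i$. Both the $\psi_n$ and the Galois action can be read
off from this formula. No distinction is made between ramified and unramified
primes, and apart from undergraduate algebra we quote only the standard
identities for symmetric functions displayed in the proof
of~\ref{prop-rational}.

Section~1 contains the easy half of the theorem and two classical lemmas, with
their proofs. Section~2 contains the argument just outlined. In section~3 we
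observe that the integrality of the $m_i$ gives the other two results
of~\cite{BdS}, which there require a separate $p$-adic induction:

\begin{thm}[Borger--de Smit]
\label{thm-B}
Every $\Lambda$-order in $\bQ[\mu_r]=\bQ\otimes\bZ[\mu_r]$ lies in $\bZ[\mu_r]$.
\end{thm}

\begin{cor}[Borger--de Smit]
\label{cor-C}
A reduced $\Lambda$-ring that is finitely generated as an abelian group
embeds, as a $\Lambda$-ring, in $\bZ[\mu_r]^n$ for some $r$ and $n$.
\end{cor}

In section~4 we deduce the Kronecker--Weber theorem from~\ref{thm-A} in a few
lines. So every proof of~\ref{thm-A} must quote that theorem or in effect
reprove it, and ours does the latter.

Several of the ingredients have a history. Proving rationality by playing
integrality against the size of Hankel determinants is the method of Borel,
P\'olya and Dwork~\cite{Dwork60}; Dimitrov~\cite{Dimitrov} applied it to a series
made integral by Frobenius congruences. The closest result of this kind is a
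theorem of Cantor~\cite{Cantor}, which contains the case of~\ref{prop-rational}
with rational coefficients (see~\ref{rmk-cantor}). Mazza and
Weibel~\cite{MW} relate rationality to the vanishing of Schur operations in
$\Lambda$-rings, and Bump and Diaconis~\cite{BD} use symmetric function identities
of the same kind to study Toeplitz minors. Uramoto~\cite{Uramoto} showed that
Witt vectors integral over $\bZ$ have periodic ghost components, but he deduced
this from the classification of Borger and de Smit. We have not found in the
literature the counting argument of section~2, or the use of a rationality
theorem to prove the results above.

Finally, the method depends on the $\psi_n$ being indexed by the exponents of a
power series. We make no claim about the generalization to other number fields
in~\cite{BdS3}.

\section{Basics}

Let $K$ and $S$ be as in the introduction. We say that $K$ has \emph{level} $r$
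if, for all $s\in S$, $g\in G_\bQ$ and $m,n\in\zpos$,
\begin{enumerate}
\item[(a)] $ms=ns$ whenever $m\equiv n\bmod r$, and
\item[(b)] $gs=ns$ whenever $\chi(g)\equiv n\bmod r$.
\end{enumerate}
Since $\zpos$ maps onto $(\bZ/r\bZ)^\circ$, this means exactly that the action on
$S$ factors through $(\bZ/r\bZ)^\circ$. By compactness, a continuous map from
$\zhat$ to a finite discrete set factors through some $\bZ/r\bZ$. So the
condition in theorem~\ref{thm-A} is that $K$ has level $r$ for some $r\geq 1$.

For its sufficiency we follow~\cite[\S1]{BdS}. Put $\zeta_r=e^{2\pi i/r}$.

\begin{prop}
\label{prop-model}
Suppose $K$ has level $r$. For each $s\in S$ there is a unique $\Lambda$-ring map
$\varphi_s\colon K\to\bQ[\mu_r]$ such that
\[
\varphi_s(x)(\zeta_r^n)=s(\psi_nx)\qquad (x\in K,\ n\geq 1),
\]
and $M=\{x\in K: \varphi_s(x)\in\bZ[\mu_r]\text{ for all } s\in S\}$ is an integral
$\Lambda$-model of~$K$.
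\end{prop}

\begin{proof}
Evaluation identifies $\bQ[\mu_r]$ with the ring of $G_\bQ$-equivariant
$\Qbar$-valued functions on the $r$-th roots of unity, and $\psi_p$ with
precomposition by the $p$-th power map. The displayed formula defines a function
$\varphi_s(x)$ by~(a), and this function is equivariant by~(b). It is clear from
the formula that $\varphi_s$ is a ring map commuting with the $\psi_p$.

Taking $n=1$ shows that $(\varphi_s)_s\colon K\to\bQ[\mu_r]^S$ is injective. So the
preimage $M$ of $\bZ[\mu_r]^S$ is a subring that is finitely generated as a group,
and it contains a non-zero integer multiple of each element of $K$. It is stable
under $\psi_p$ and under $x\mapsto(\psi_p(x)-x^p)/p$, because $\bZ[\mu_r]^S$ is.
\end{proof}

The next lemma is due to Dwork~\cite{Dwork58}. In Grothendieck's language it says
that the symmetric powers of an element of $A$ lie in $A$.

\begin{lemma}
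\label{lemma-dwork}
For any element $x$ of a $\Lambda$-ring $A$, the series
$f=\exp\big(\sum_{n\geq1}\psi_n(x)t^n/n\big)$ lies in $A[[t]]$.
\end{lemma}

\begin{proof}
Write $f=\sum h_nt^n$ with $h_n\in\bQ\otimes A$. It is enough to show, for each
prime $p$, that every $h_n$ lies in $B=\bZ_{(p)}\otimes A$. For a series $u$, let
$u^*$ be the result of applying $\psi_p$ to its coefficients and replacing $t$
by $t^p$. Comparing logarithms gives
\[
f^p=f^*E,\qquad\text{where}\quad
E=\exp\Big(p\sum_{p\nmid n}\psi_n(x)\frac{t^n}{n}\Big).
\]
We have $E\in 1+pB[[t]]$, since $p^k/k!\in p\bZ_{(p)}$ for $k\geq 1$.

Now $h_0=1$. Let $n\geq 1$ and assume that $u=h_0+\dots+h_{n-1}t^{n-1}$ lies in
$B[t]$. Modulo $t^{n+1}$ we have $f^p\equiv u^p+ph_nt^n$ and $f^*\equiv u^*$. So
$ph_n$ is the coefficient of $t^n$ in $u^*E-u^p$. This series lies in $pB[[t]]$,
because $\psi_p$ lifts the Frobenius map. Hence $h_n\in B$.
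\end{proof}

We also need Kronecker's criterion for rationality
(see for example~\cite[Ch.~I]{Salem}).

\begin{lemma}
\label{lemma-hankel}
Let $f=\sum h_nt^n\in\bC[[t]]$ and put $D_n=\det(h_{i+j+1})_{0\leq i,j<n}$. If
$D_n=0$ for all large $n$, then $f$ is a rational function.
\end{lemma}

\begin{proof}
Let $m$ be the largest index with $D_m\neq 0$, where $D_0=1$. We can then choose
$c_0,\dots,c_m$ with $c_m=1$ so that $e_k=\sum_{l=0}^m c_lh_{k+l+1}$ vanishes for
$0\leq k<m$. It suffices to show that $e_k=0$ for all $k\geq 0$.

If not, let $N\geq m$ be minimal with $e_N\neq 0$. In the matrix defining
$D_{N+1}$, replace each column $j\geq m$ by the combination of the original
columns $j-m,\dots,j$ with coefficients $c_0,\dots,c_m$. The determinant is
unchanged. For $j\geq m$ the $(i,j)$ entry is now $e_{i+j-m}$, which is $0$ if
$i+j<N+m$ and is $e_N$ if $i+j=N+m$. So the matrix is block triangular, and
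$D_{N+1}=\pm D_m\,e_N^{N+1-m}\neq 0$. This contradicts the choice of $m$.
\end{proof}

\section{Necessity of the condition}

\begin{prop}
\label{prop-rational}
Let $a_1,a_2,\dots$ be a sequence of algebraic numbers taking only finitely many
values. If the coefficients $h_n$ of
\[
f=\exp\Big(\sum_{k\geq 1}a_k\frac{t^k}{k}\Big)=\sum_{n\geq 0}h_nt^n
\]
are algebraic integers, then $f$ is a rational function.
\end{prop}

\begin{proof}
The $a_k$ generate a number field $L$, say of degree $d$. Choose $C$ such that
$|\tau(a_k)|^2\leq C$ for all $k$ and all embeddings $\tau\colon L\to\bC$. Put
$h_k=0$ for $k<0$.

The ring of symmetric functions over $\bQ$ is freely generated by the power sums
$p_k$, and the map to $L$ given by $p_k\mapsto a_k$ sends the $n$-th complete
symmetric function to $h_n$ \cite[I (2.10), (2.12)]{Macdonald}. For a partition
$\pi$, of size $|\pi|$, let $\Delta_\pi\in L$ be the image of the Schur function
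$s_\pi$. If $\pi$ has at most $n$ parts, then the Jacobi--Trudi identity
\cite[I (3.4)]{Macdonald} gives
\begin{equation}
\label{eq-JT}
\Delta_\pi=\det(h_{\pi_i-i+j})_{1\leq i,j\leq n}.
\end{equation}
In particular $\Delta_\pi$ is an algebraic integer. Let $\nu(n)$ be the number of
partitions $\pi$ with $|\pi|\leq n^2$ and $\Delta_\pi\neq 0$. We bound $\nu(n)$
from both sides.

Cauchy's identity \cite[I (4.1), (4.3)]{Macdonald} states that
\[
\sum_\pi s_\pi(X)s_\pi(Y)=\exp\Big(\sum_{k\geq 1}\frac{p_k(X)p_k(Y)}{k}\Big).
\]
Substitute $\tau(a_k)$ for $p_k(X)$ and $\overline{\tau(a_k)}\,q^k$ for $p_k(Y)$.
The result is an identity of power series in $q$ with non-negative coefficients,
so for real $q$ with $0<q<1$ we have
\[
\sum_\pi|\tau(\Delta_\pi)|^2q^{|\pi|}
=\exp\Big(\sum_{k\geq 1}|\tau(a_k)|^2\frac{q^k}{k}\Big)\leq(1-q)^{-C}.
\]
Now sum over $\tau$ and take $q=1-1/(2n^2)$, so that $q^{n^2}\geq 1/2$. Since a
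non-zero algebraic integer has a conjugate of absolute value at least $1$, we
obtain
\begin{equation}
\label{eq-upper}
\nu(n)\leq 2d\,(2n^2)^C.
\end{equation}

For the lower bound, consider the $n\times 2n$ matrix $(h_{k-l})$, with rows
$0\leq l<n$ and columns $0\leq k<2n$:
\[
\left(\begin{array}{cccc|cccc}
1&h_1&\cdots&h_{n-1}&h_n&h_{n+1}&\cdots&h_{2n-1}\\
0&1&\cdots&h_{n-2}&h_{n-1}&h_n&\cdots&h_{2n-2}\\
\vdots&&\ddots&\vdots&\vdots&\vdots&&\vdots\\
0&0&\cdots&1&h_1&h_2&\cdots&h_n
\end{array}\right).
\]
By~\eqref{eq-JT}, its minor on the columns $k_1>\dots>k_n$ is $\pm\Delta_\pi$, where
$\pi_i=k_i-n+i\leq n$. Distinct sets of columns give distinct partitions, all of
size at most $n^2$. The left half of the matrix has determinant $1$, and the
right half has determinant $\pm D_n$, in the notation of~\ref{lemma-hankel}.

Suppose $D_n\neq 0$. Then each of the $2^n$ sets of columns in the left half,
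being linearly independent, can be completed to a basis of $L^n$ by columns from
the right half. This gives $2^n$ different sets of columns with non-zero minor,
and so $\nu(n)\geq 2^n$. For large $n$ this is incompatible with~\eqref{eq-upper}.
Hence $D_n=0$ for all large $n$, and $f$ is rational by~\ref{lemma-hankel}.
\end{proof}

\begin{prop}
\label{prop-formula}
Let $x$ be an element of a $\Lambda$-order $A$ in $K$, and let $s\in S$. Then there
are distinct roots of unity $\alpha_1,\dots,\alpha_k$ and integers
$m_1,\dots,m_k$ such that
\begin{equation}
\label{eq-formula}
s(\psi_nx)=m_1\alpha_1^n+\dots+m_k\alpha_k^n\qquad\text{for all }n\geq 1.
\end{equation}
\end{prop}

\begin{proof}
The numbers $a_n=s(\psi_nx)=(ns)(x)$ take finitely many values, because $S$ is
finite. By~\ref{lemma-dwork}, the series $f=\exp(\sum a_nt^n/n)$ has coefficients
in $s(A)$, which consists of algebraic integers. So $f$ is rational
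by~\ref{prop-rational}. As $f(0)=1$, we can write
$f=\prod_{i=1}^k(1-\alpha_it)^{-m_i}$ with distinct $\alpha_i\in\bC^*$ and non-zero
integers $m_i$. Taking logarithms gives~\eqref{eq-formula}.

There are only finitely many possibilities for the vector
$(a_n,\dots,a_{n+k-1})$, so it is the same for $n=N$ and $n=N+r$, for some
$N,r\geq 1$. This says that
\[
\sum_{i=1}^k m_i\alpha_i^N(\alpha_i^r-1)\,\alpha_i^j=0\qquad(0\leq j<k).
\]
The Vandermonde matrix $(\alpha_i^j)$ is invertible, so $\alpha_i^r=1$ for all $i$.
\end{proof}

We can now finish the proof of theorem~\ref{thm-A}. Suppose $K$ has an integral
$\Lambda$-model $A$. Apply~\ref{prop-formula} to each $s\in S$ and each $x$ in a
$\bZ$-basis of $A$, and choose $r\geq 1$ such that $\alpha^r=1$ for all the
finitely many roots of unity $\alpha$ that occur. For such $s$ and $x$,
formula~\eqref{eq-formula} shows that $(ns)(x)$ depends only on $n\bmod r$, and
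that if $\chi(g)\equiv n\bmod r$, then
\[
(gs)(x)=g\Big(\sum_i m_i\alpha_i\Big)=\sum_i m_i\alpha_i^n=(ns)(x).
\]
These elements $x$ span $K$ over $\bQ$, so (a) and (b) hold and $K$ has level $r$.
The converse is~\ref{prop-model}. \qed

\begin{rmk}
\label{rmk-cantor}
Cantor~\cite{Cantor} proved that a power series with coefficients in $\bZ$ is
rational if it is a quotient of two bounded holomorphic functions on the unit
disc. The series $f$ of~\ref{prop-rational} is such a quotient, because $\log f$
has square-summable coefficients. So when the $a_k$ lie in $\bQ$, the proposition
is a special case of his theorem. Counting minors lets us avoid the function
theory and treat all number fields at once.
\end{rmk}

\section{Maximal $\Lambda$-orders}

\begin{thm}
\label{thm-max}
If $K$ has level $r$, then the model $M$ of~\ref{prop-model} contains every
$\Lambda$-order in $K$.
\end{thm}

\begin{proof}
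Let $x$ lie in a $\Lambda$-order, let $s\in S$, and write
$\varphi_s(x)=\sum_{j=0}^{r-1}c_jz^j$ with $c_j\in\bQ$. By~\ref{prop-formula},
\[
\sum_{j=0}^{r-1}c_j(\zeta_r^j)^n=s(\psi_nx)=\sum_i m_i\alpha_i^n
\qquad\text{for all }n\geq1.
\]
The sequences $(\alpha^n)_{n\geq 1}$, for $\alpha\in\bC^*$, are linearly
independent. So each $c_j$ is either $0$ or one of the integers $m_i$.
\end{proof}

For theorem~\ref{thm-B}, take $K=\bQ[\mu_r]$, which has level $r$. If $s$ is
evaluation at $\zeta_r$, then $\varphi_s$ is the identity, and so
$M\subseteq\bZ[\mu_r]$. For corollary~\ref{cor-C}, let $A$ be the given ring. It
is an integral $\Lambda$-model of the finite \'etale algebra $K=\bQ\otimes A$, which
therefore has some level $r$. Then $A\subseteq M$, and the maps $\varphi_s$ embed
$M$ in $\bZ[\mu_r]^S$.

\section{Abelian number fields}

Nothing above depends on this section. The $\Lambda$-ring used here is a global
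variant of one in the local theory of~\cite[\S3]{BdS3}.

\begin{cor}[Kronecker--Weber]
Every finite abelian extension $L$ of $\bQ$ lies in a cyclotomic field.
\end{cor}

\begin{proof}
Let $\cO$ be the ring of integers of $L$ and let $N$ be the product of the ramified
primes. For $p\nmid N$, the Frobenius automorphism $F_p$ of $L$ satisfies
$F_p(b)\equiv b^p\bmod p\cO$ for all $b\in\cO$. Define commuting endomorphisms of
$K=\bQ\times L$ by
\[
\psi_p(a,b)=(a,F_p(b))\quad\text{if }p\nmid N,\qquad\qquad
\psi_p(a,b)=(a,a)\quad\text{if }p\mid N.
\]
They preserve the subring $A=\bZ\cdot(1,1)+(0\times N\cO)$. The congruence
$\psi_p(x)\equiv x^p\bmod pA$ is additive in $x$ and holds for $x=(1,1)$, so we
need only check it for $x=(0,b)$ with $b\in N\cO$. If $p\nmid N$, then
$F_p(b)-b^p\in p\cO\cap N\cO=pN\cO$. If $p\mid N$, then $\psi_p(x)=0$ and
$b^p\in N^2\cO\subseteq pN\cO$.

Thus $A$ is an integral $\Lambda$-model, and by theorem~\ref{thm-A} the ring $K$ has
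some level $r$. By~(b), any $g\in G_\bQ$ that fixes $\zeta_r$ acts trivially on
$S$, and hence on $L$. Therefore $L\subseteq\bQ(\zeta_r)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BdS}
J.~Borger and B.~de~Smit,
\emph{Galois theory and integral models of $\Lambda$-rings},
Bull. Lond. Math. Soc. \textbf{40} (2008), 439--446.

\bibitem{BdS2}
J.~Borger and B.~de~Smit,
\emph{Lambda actions of rings of integers}, arXiv:1105.4662.

\bibitem{BdS3}
J.~Borger and B.~de~Smit,
\emph{Explicit class field theory and the algebraic geometry of $\Lambda$-rings},
arXiv:1809.02295.

\bibitem{BD}
D.~Bump and P.~Diaconis, \emph{Toeplitz minors},
J. Combin. Theory Ser. A \textbf{97} (2002), 252--271.

\bibitem{Cantor}
D.~G. Cantor, \emph{Power series with integral coefficients},
Bull. Amer. Math. Soc. \textbf{69} (1963), 362--366.

\bibitem{Dimitrov}
V.~Dimitrov,
\emph{A proof of the Schinzel--Zassenhaus conjecture on polynomials},
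arXiv:1912.12545.

\bibitem{Dwork58}
B.~Dwork, \emph{Norm residue symbol in local number fields},
Abh. Math. Sem. Univ. Hamburg \textbf{22} (1958), 180--190.

\bibitem{Dwork60}
B.~Dwork, \emph{On the rationality of the zeta function of an algebraic variety},
Amer. J. Math. \textbf{82} (1960), 631--648.

\bibitem{Grothendieck}
A.~Grothendieck, \emph{La th\'eorie des classes de Chern},
Bull. Soc. Math. France \textbf{86} (1958), 137--154.

\bibitem{Macdonald}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{MW}
C.~Mazza and C.~Weibel, \emph{Schur-finiteness in $\lambda$-rings},
arXiv:1011.1444.

\bibitem{Salem}
R.~Salem, \emph{Algebraic numbers and Fourier analysis}, Heath, Boston, 1963.

\bibitem{Uramoto}
T.~Uramoto,
\emph{Semi-galois categories II: An arithmetic analogue of Christol's theorem},
arXiv:1710.01021.

\bibitem{Wilkerson}
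C.~Wilkerson,
\emph{Lambda-rings, binomial domains, and vector bundles over $\mathbf{C}P(\infty)$},
Comm. Algebra \textbf{10} (1982), 311--328.

\end{thebibliography}

\end{document}
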